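\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\spn}{\operatorname{span}}

\title{Identifying Information Structures in Discrete Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Empirical work on games usually assumes what players know, or settles for conclusions that hold whatever they know. We show that what they know can be recovered from their actions. In a discrete game with payoff shifters and logit, normal or generic idiosyncratic shocks, choice probabilities on any set of covariate values of positive measure determine payoffs and the joint distribution of payoff-relevant beliefs of all orders. This holds for every finite information structure. The number of signals is unknown, the equilibrium may change arbitrarily with covariates, and no common prior is needed. Given a bound on the number of signals, finitely many covariate values suffice, which yields consistent tests of upper and two-sided bounds on information. With a continuum of signals, identification can fail.
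\end{abstract}

\section{Introduction}

What firms know about each other affects whether they enter a market and how they would respond to a change in policy. A researcher sees their actions but not their signals. Most empirical work therefore assumes an information structure, typically complete information \citep{BR91,CT09} or independent private information \citep{Seim06,BHKN10}. A more recent approach uses Bayes correlated equilibrium \citep[BCE;][]{BM16} to reach conclusions that are valid under every information structure above a baseline \citep{MR23}.

\citet{HKM} turn this approach toward the information structure itself, and test whether it is at least as informative as a given baseline. Such a test is one-sided. If one cannot reject that a hub airline knows its rivals' costs, the airline may have an advantage, or everyone may know everything, or the test may be unable to tell. These authors note that their framework does not accommodate two-sided hypotheses, and they regard a nonparametric treatment of information as infeasible with standard data. Behind both observations lies a question of identification. How much do actions reveal about information?

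We show that, in a standard class of models, they reveal everything that matters for behavior. Each player's payoff depends on an observed shifter, on an unobserved payoff type, and on an idiosyncratic private shock. The shock is logit, is normal, or has a known distribution that is generic in a sense defined below. Players receive signals that can be arbitrarily correlated with payoff types and with each other. The sets of payoff types and signals are finite but unknown, and so are the distribution of payoff types and the strategic effects.

Our main result (Theorem \ref{thm:main}) is a dichotomy. Either two such models have the same distribution of payoffs and payoff-relevant belief hierarchies, or their sets of equilibrium choice probabilities are disjoint at almost every covariate value. In the first case they can produce the same data everywhere, so the result is sharp. For two players with nonzero strategic effects, and for any number of players with generic payoffs, the identified object is the full distribution of belief hierarchies of \citet{MZ85}. Under a common prior, the data then determine where the information structure lies in the ordering of \citet{BM16}. No information structure is excluded as nongeneric, and no large support or uniqueness of equilibrium is required.

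The difficulty is that a shifter moves a player's incentives both directly and through the unknown responses of rivals, and the data average over all types. We prove that these effects never cancel exactly: the choice probabilities of distinct types, and their products across players, are linearly independent functions of the covariates. The proof uses functional transcendence. Given this independence, the data reveal the joint distribution of behaviors, and each behavior reveals the payoffs and beliefs that produce it.

Three further results follow. In any $d$-dimensional semialgebraic family of models, $2d+1$ covariate values in general position suffice (Theorem \ref{thm:finite}). Upper and two-sided bounds on information then admit tests that are valid in finite samples and consistent against every violation in the family (Theorem \ref{thm:test} and Corollary \ref{cor:test}). Finally, finiteness cannot be dropped. Two structures with a continuum of signals can generate identical data although their second-order beliefs have mutually singular distributions (Theorem \ref{thm:cont}).

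Our assumptions are stronger than those of \citet{HKM}, whose test remains useful when ours fail. In particular, the information structure must not move with the shifters, and rivals must receive no signal about the idiosyncratic shock. Their Monte Carlo design has both properties. We do not address computation or rates of convergence.

\subsection*{Related Literature}

The closest identification results allow unobservables that are either common knowledge or independent and private. \citet{Grieco14} combines the two in a parametric model. \citet{AM19} identify games with a finitely supported common-knowledge state by mixture methods, allowing payoffs to be nonparametric in covariates; see also \citet{Xiao18} and \citet{AIS26}. \citet{LVX17} allow correlated payoff types, with each player observing only her own. These models do not include additional private signals about rivals. To our knowledge, no earlier result identifies an unrestricted finite type space from actions in a discrete game.

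When information is unrestricted, existing conclusions take the form of bounds. \citet{BBM22} hold a latent information structure fixed across games to bound counterfactuals. \citet{Miy24} shows that in linear-quadratic-Gaussian games every information structure is observationally equivalent to one with scalar signals, and derives bounds on informativeness. Remark \ref{rem:linear} explains why linear best responses reveal so much less than ours. \citet{DFM06} show that distinct belief hierarchies behave differently in some game that the analyst designs. Here the analyst only observes covariate variation in one game, whose payoffs are unknown. Restricting hierarchies to what matters in a given game is in the spirit of Gossner and Veiel's strategic type spaces.

Our main tool is the theorem of \citet{Ax71}. For normal shocks we prove the analogue that we need by Ax's method; \citet{BCFN21} give a general framework for such statements, and \citet{JK25} study related questions about integration. Our genericity condition is the Schanuel-type condition of \citet{Zilber02}; see also \citet{Wilkie05} and \citet{LeGal10}. Arguments based on complex poles are familiar from the identification of feedforward neural networks \citep{Fef94,VB22}, where one can proceed layer by layer. An equilibrium has no such layers. The count $2d+1$ follows \citet{Sontag02}, and the proof of Theorem \ref{thm:cont} adapts a counting device from the theory of D-finite functions \citep{Lip88}.

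Section \ref{sec:model} sets out the model and Section \ref{sec:compare} the ways of comparing information structures. Section \ref{sec:id} gives the identification results, Section \ref{sec:test} the tests, and Section \ref{sec:ext} two extensions. Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

There is a finite set $N$ of at least two players. Player $i$ chooses from $Y_i=\{0,1,\dots,J_i\}$, where $J_i\ge1$, and we put $Y_i^+=Y_i\setminus\{0\}$ and $Y=\prod_iY_i$. A subscript $A\subseteq N$ denotes a product or a profile over the players in $A$. The researcher observes $y\in Y$ and a vector of shifters $x=(x_{i,a}:i\in N,\ a\in Y_i^+)\in\R^D$, where $D=\sum_iJ_i$. The players also observe $x$. Any other covariates are conditioned on, and payoffs and information may depend on them freely.

\subsection{Payoff Structure and Information Structure}

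Action $0$ pays zero. Action $a\in Y_i^+$ pays
\[
\beta x_{i,a}+u(a,y_{-i})+\epsilon_{i,a}.
\]
The pair $\nu=(\beta,u)$ is the player's \emph{payoff type}, which she knows. Here $\beta>0$ and $u$ is any real function on $Y_i^+\times Y_{-i}$. It is common knowledge that the shock vectors $\epsilon_i$ are private and independent, across players and of everything else. Let $\Lambda_a(v)$ be the probability that $a$ is optimal when the expected payoffs before shocks are $v\in\R^{J_i}$, and let $\Lambda=(\Lambda_a)_{a\in Y_i^+}$.

\begin{assumption}\label{as:shock}
One of the following holds, and the researcher knows $\Lambda$.
\begin{itemize}
\item[(L)] Shocks are logit: $\Lambda_a(v)=e^{v_a}/(1+\sum_{b\in Y_i^+}e^{v_b})$.
\item[(N)] Actions are binary and $\Lambda=\Phi$, the standard normal distribution function.
\item[(G)] Actions are binary and $\Lambda=F$ is \emph{generic}: $F$ is a real-analytic distribution function with $F'>0$, and for all distinct reals $z_1,\dots,z_k$ the field $\Q(z_1,\dots,z_k,F(z_1),\dots,F(z_k))$ has transcendence degree at least $k$ over $\Q$.
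\end{itemize}
\end{assumption}

We maintain Assumption \ref{as:shock} throughout. Cases (L) and (N) are the usual empirical specifications. Case (G) shows that the results do not rest on their special form, because almost every small perturbation of an analytic distribution is generic.

\begin{lemma}\label{lem:generic}
Let $F_0$ be a real-analytic distribution function with $F_0'>0$, let $0<\delta\le1/2$, and let $\gamma_0,\gamma_1,\dots$ be independent and uniform on $[-1,1]$. Then $F=F_0+\delta F_0(1-F_0)\sum_{j\ge0}\gamma_j(F_0/4)^j$ is generic with probability one.
\end{lemma}

We collect all the unknowns in one object.

\begin{definition}[Structure]
A structure $S$ consists of a finite set of types $T_i$ for each player; a payoff type $\nu_s=(\beta_s,u_s)$ and a belief $\kappa_s$ on $T_{-i}$ for each $s\in T_i$; and a distribution $\mu$ on $T=\prod_iT_i$ from which types are drawn. None of these depends on $x$. The structure has a \emph{common prior} if $\mu(s,t_{-i})=\mu(s)\kappa_s(t_{-i})$ for all $i$, $s\in T_i$ and $t_{-i}$.
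\end{definition}

A type is a payoff type together with a signal, so $S$ describes both payoffs and information. Since payoff types are unrestricted, the model includes finitely supported random coefficients. After rescaling payoffs, it also includes shocks drawn from an unknown finite location-scale mixture of $\Lambda$, with the component treated as part of the payoff type. Under (N), the shock can thus follow any finite mixture of normals. An additive profit component that a player does not observe enters $u_s$ through its conditional expectation.

Given a distribution of payoff types and sets $O_i\subseteq N$ with $i\in O_i$, the associated \emph{baseline} is the common-prior structure in which player $i$ observes exactly the payoff types of the players in $O_i$. Examples are incomplete information $S_I$ (all $O_i=\{i\}$), complete information about payoff types $S_C$ (all $O_i=N$), and privileged information $S_P$ ($O_1=N$ and $O_i=\{i\}$ otherwise).

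\begin{example}\label{ex:entry}
Two firms earn $\beta x_i+\omega_i+\Delta y_{-i}+\epsilon_i$ upon entry, where $\Delta\ne0$, the $\epsilon_i$ are standard normal, and the $\omega_i$ are independent and take two values. Each firm knows its own $\omega_i$ and sees a signal that equals $\omega_{-i}$ with probability $\xi\in[1/2,1]$. As $\xi$ rises, information moves from $S_I$ to $S_C$. With $x_1=x_2$, this is the Monte Carlo design of \citet{HKM}.
\end{example}

\subsection{Equilibrium and Predictions}

Every function $u_s$ has a unique expansion
\[
u_s(a,y_{-i})=\sum_{A\subseteq N\setminus\{i\}}\ \sum_{b\in Y_A^+}\Delta_{s,A}(a,b)\,1\{y_A=b\},
\]
in which $A=\emptyset$ gives the intercept. Let $p_{s,a}$ be the probability that type $s$ chooses $a$, let $p_s=(p_{s,a})_{a\in Y_i^+}$, and let $p_{s,0}=1-\sum_{a\in Y_i^+}p_{s,a}$. The expectation of $u_s(a,y_{-i})$ for type $s$ is the polynomial
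\begin{equation}\label{eq:G}
G_{s,a}(p)=\sum_{A\subseteq N\setminus\{i\}}\ \sum_{b\in Y_A^+}\Delta_{s,A}(a,b)\sum_{t_A\in T_A}\kappa_s(t_A)\prod_{j\in A}p_{t_j,b_j}.
\end{equation}

\begin{definition}[Equilibrium and Predictions]
A Bayes Nash equilibrium of $S$ at $x$ is a solution of
\begin{equation}\label{eq:bne}
p_s=\Lambda(v_s),\qquad v_{s,a}=\beta_sx_{i,a}+G_{s,a}(p),\qquad i\in N,\ s\in T_i,\ a\in Y_i^+.
\end{equation}
It induces the conditional choice probability (CCP) $q(y)=\sum_{t\in T}\mu(t)\prod_ip_{t_i,y_i}$. The \emph{prediction} $Q_S(x)$ is the set of CCPs induced by equilibria.
\end{definition}

The prediction is nonempty by Brouwer's theorem. We suppose that the data satisfy $P_{y|x}\in Q_{S^0}(x)$ for a true structure $S^0$, and we place no restriction on how the equilibrium changes with $x$. Random selection among finitely many equilibria is included as a public signal, provided that the selection probabilities do not depend on $x$.

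\section{Comparing Information Structures}\label{sec:compare}

Relabeling signals or adding pure noise leaves beliefs unchanged, so we compare structures through the beliefs they induce. Let $\cA(\nu_s)$ be the collection of nonempty sets $A$ with $\Delta_{s,A}\not\equiv0$. These are the groups of rivals whose joint action matters to type $s$. Put $h^0(s)=\nu_s$ and
\[
h^{k+1}(s)=\Big(h^k(s),\ \big(\text{the law of }(h^k(t_j))_{j\in A}\text{ under }\kappa_s\big)_{A\in\cA(\nu_s)}\Big).
\]
We call $h(s)=(h^k(s))_{k\ge0}$ the \emph{hierarchy} of $s$.

\begin{definition}[Representation]
The representation of $S$ is the law of $(h(t_i))_{i\in N}$ under $\mu$. The structure has \emph{full interaction} if $N\setminus\{i\}\in\cA(\nu_s)$ for all $i$ and $s\in T_i$.
\end{definition}

The representation always determines the joint distribution of payoff types. Under full interaction, $h(s)$ is the usual hierarchy of beliefs about payoff types, because the entries for smaller sets $A$ are marginals of the entry for $N\setminus\{i\}$. The representation is then the canonical representation used by \citet{BM16} and \citet{HKM}. With two players, full interaction only says that strategic effects are nonzero. With more players it holds for generic payoffs. If instead the effects of rivals are additive, the hierarchy records beliefs about each rival separately.

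\begin{definition}[Individual Sufficiency]
For common-prior structures, $S\succeq S'$ if there is a joint distribution of $(t,t')$ with marginals $\mu$ and $\mu'$ such that, for each $i$, $\nu_{t_i}=\nu_{t_i'}$ almost surely and $t_i'$ is independent of $t_{-i}$ given $t_i$.
\end{definition}

This is the ordering of \citet{BM16}, written for players who know their own payoff types. The next lemma is due to them. We include its short proof.

\begin{lemma}\label{lem:order}
The relation $\succeq$ is transitive. If $S$ and $\tilde S$ each have a common prior and full interaction, and their representations agree, then $S\succeq\tilde S\succeq S$.
\end{lemma}

\section{Identification of Information Structures}\label{sec:id}

\subsection{Main Result}

\begin{thm}\label{thm:main}
For any two structures $S$ and $\tilde S$, the following are equivalent.
\begin{itemize}
\item[(a)] $Q_S(x)\cap Q_{\tilde S}(x)\ne\emptyset$ for all $x$ in a set of positive Lebesgue measure.
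\item[(b)] $S$ and $\tilde S$ have the same representation.
\item[(c)] $Q_S(x)\cap Q_{\tilde S}(x)\ne\emptyset$ for all $x\in\R^D$.
\end{itemize}
\end{thm}

Thus, if the distribution of $x$ has an absolutely continuous component, the representation of $S^0$ is point identified among all structures, whatever their numbers of types. Part (c) shows that one cannot in general learn more. With Lemma \ref{lem:order}, the theorem has the following immediate consequence.

\begin{cor}\label{cor:order}
Let $S$ and $\tilde S$ each have a common prior and full interaction, and let (a) hold. Then they have the same distribution of payoff types, and for every common-prior structure $S'$,
\[
S\succeq S'\iff\tilde S\succeq S',\qquad S'\succeq S\iff S'\succeq\tilde S.
\]
\end{cor}

Theorem \ref{thm:main} does not assume a common prior. Under full interaction it therefore also identifies whether players' beliefs agree with the actual distribution of hierarchies. Under additive effects it still identifies what each player believes about each relevant rival's payoff type, and hence whether one player has privileged information.

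The theorem rests on the following property of equilibria. Suppose that $v(x)$ and $p(x)$ solve \eqref{eq:bne} and are real analytic on an open ball $B$. Place two types of player $i$ in the same \emph{class} if their functions $p_s(\cdot)$ coincide on $B$. Let $C_i$ be the set of classes, and write $p_c$ and $v_c$ for the functions shared by class $c$.

\begin{prop}\label{prop:indep}
(i) Types in the same class have the same $\beta_s$. (ii) The functions
\[
x\mapsto\prod_{j\in A}p_{c_j,b_j}(x),\qquad A\subseteq N,\ c\in C_A,\ b\in Y_A^+,
\]
including the constant $1$ for $A=\emptyset$, are linearly independent on $B$.
\end{prop}

The logit case shows why this is true. We prove that any polynomial identity among the $p_s$ that holds as $x$ varies and rivals respond must also hold as $x$ varies and rivals' behavior is frozen. In the frozen game, the CCP is an ordinary finite mixture of logits, whose components can be told apart. To prove the theorem, we apply the proposition to the pooled types of $S$ and $\tilde S$.

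\setcounter{example}{0}
\begin{example}[revisited]
Different values of $\xi$ give different distributions of first-order beliefs. Hence $\xi$ is identified together with the payoff parameters, and the model is distinguished from every finite structure with a different representation. In contrast, \citet{HKM} find that the CCPs for $\xi$ near $1$ lie inside the BCE prediction for $\xi=1$. Section \ref{ssec:single} shows that identification survives when $x_1=x_2$.
\end{example}

\begin{remark}\label{rem:linear}
Some condition on $\Lambda$ is needed. With two firms, uniform shocks and weak strategic effects, the $p_s$ are affine in $x$ wherever they are all interior. The CCP is then a quadratic polynomial in $x$ on that region. Its coefficients cannot determine a type distribution with arbitrarily many free parameters.
\end{remark}

\subsection{Finitely Many Covariate Values}

Once the type sets are fixed, a structure is a point $(\nu,\kappa,\mu)$ in a Euclidean space. Fixing them only bounds the number of signals, since $\mu$ may give some types probability zero.

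\begin{assumption}\label{as:Theta}
$\Theta$ is a compact semialgebraic set of structures on fixed type sets, of dimension $d$.
\end{assumption}

For instance, $\Theta$ may contain all structures with a given number of signals and payoff parameters in a compact box. Say that a finite set $X\subset\R^D$ \emph{separates} $\Theta$ if any $S,\tilde S\in\Theta$ with $Q_S(x)\cap Q_{\tilde S}(x)\neq\emptyset$ for all $x\in X$ have the same representation.

\begin{thm}\label{thm:finite}
Under Assumption \ref{as:Theta}, if $M\ge2d+1$, then $\{x^1,\dots,x^M\}$ separates $\Theta$ for Lebesgue-almost every $(x^1,\dots,x^M)\in(\R^D)^M$.
\end{thm}

The exceptional set concerns only the covariate values. Outside it, every structure in $\Theta$ is identified up to its representation.

\section{Tests of Information Ordering}\label{sec:test}

\begin{assumption}\label{as:sample}
$(y_\ell,x_\ell)_{\ell=1}^n$ is a random sample. The support $X$ of $x_\ell$ is finite, and there is $S^0\in\Theta$ with $P_{y|x}\in Q_{S^0}(x)$ for all $x\in X$.
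\end{assumption}

Let $n_x$ be the number of observations at $x$ and $\hat P_{n,x}$ the empirical CCP, chosen arbitrarily if $n_x=0$. To test $H_0:S^0\in\Theta_0$ at level $\alpha$, define
\[
T_n(S)=\max_{x\in X}\ \min_{q\in Q_S(x)}\sqrt{n_x}\,\|\hat P_{n,x}-q\|_\infty,\qquad c_\alpha=\sqrt{\tfrac12\log(2|X||Y|/\alpha)},
\]
and reject if $\inf_{S\in\Theta_0}T_n(S)>c_\alpha$. The construction is a standard inversion of a confidence region. Its power comes from Theorem \ref{thm:finite}.

\begin{thm}\label{thm:test}
Let Assumptions \ref{as:Theta} and \ref{as:sample} hold, and let $\Theta_0\subseteq\Theta$ be closed.
\begin{itemize}
\item[(i)] If $S^0\in\Theta_0$, the rejection probability is at most $\alpha$ for every $n$.
\item[(ii)] If $X$ separates $\Theta$ and no structure in $\Theta_0$ has the representation of $S^0$, the rejection probability tends to one.
\end{itemize}
\end{thm}

Now fix two baselines $\overline S$ and $\underline S$, each formed with the distribution of payoff types of the structure to which it is compared. Consider
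\begin{equation}\label{eq:two}
H_0:\ \overline S\succeq S^0\succeq\underline S,
\end{equation}
where either bound may be omitted.

\begin{cor}\label{cor:test}
Let Assumptions \ref{as:Theta} and \ref{as:sample} hold, and let $X$ separate $\Theta$. Suppose that all structures in $\Theta$ have a common prior and full interaction, and that two types of a player share a payoff type either everywhere in $\Theta$ or nowhere. Then the test of \eqref{eq:two} has level $\alpha$ and is consistent against every $S^0\in\Theta$ that violates \eqref{eq:two}.
\end{cor}

The condition on payoff types prevents a signal from being disguised as a vanishing difference in payoffs. Taking both bounds equal to $S_P$ tests that player 1 knows all payoff types and that her rivals know only their own. This is the hypothesis of an informational advantage, as distinct from complete information.

\section{Extensions}\label{sec:ext}

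\subsection{A Single Common Covariate}\label{ssec:single}

With two firms, one market-level covariate is enough, and only marginal entry rates are needed.

\begin{prop}\label{prop:single}
Let there be two players with binary actions, and let $x_1=x_2=z$. Let $S$ and $\tilde S$ each have a common prior and full interaction. If, for every $z$ in a subset of $\R$ of positive measure, they have equilibria with the same two marginal entry probabilities, then they have the same representation.
\end{prop}

\subsection{A Continuum of Signals}

Theorem \ref{thm:main} allows any finite number of signals. It does not extend to all information structures, even if payoffs are known and covariates have full support.

\begin{thm}\label{thm:cont}
Let (L) or (N) hold, and let two firms earn $x_i+\omega_i-y_{-i}+\epsilon_i$ upon entry, where firm $i$ knows $\omega_i\in\{1,\dots,8\}$. There are two common-prior information structures, each with a continuously distributed public signal, such that:
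\begin{itemize}
\item[(i)] they have the same joint distribution of $(\omega_1,\omega_2)$;
\item[(ii)] at every $x\in\R^2$, each has a unique equilibrium and the two CCPs are equal;
\item[(iii)] their distributions of second-order beliefs are mutually singular.
\end{itemize}
\end{thm}

\section{Conclusion}\label{sec:concl}

In discrete games with payoff shifters and standard idiosyncratic shocks, a finite information structure need not be assumed. Its payoff-relevant content is identified together with payoffs, and it can be tested against bounds from both sides. We leave three questions open: whether a finite structure is identified against infinite alternatives, whether the shock distribution can be left entirely unrestricted, and how much data are needed to learn beliefs of a given order.

\appendix
\section{Proofs}

\subsection{Definitions and Notation}

Given an open ball $B\subset\R^D$, let $\cM$ be the field of fractions of the ring of complex-valued real-analytic functions on $B$. The partial derivatives are derivations of $\cM$, and their common constants are $\C$. Transcendence degrees are over $\C$ unless stated otherwise. The rank of a tuple of functions is the rank over $\cM$ of its Jacobian. We use three known results.

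\begin{itemize}
\item[(R1)] \citep[Theorem 3]{Ax71}. If $w_1,\dots,w_m$ are analytic on $B$ and linearly independent over $\Q$ modulo constants, then $\td\C(w,e^{w})\ge m+\operatorname{rank}w$.
\item[(R2)] The zero set of finitely many real-analytic functions on a Euclidean space is a countable union of analytic submanifolds \citep[see][]{BiMi88}.
\item[(R3)] Call a set \emph{definable} if it is obtained by Boolean operations and projections from semialgebraic sets and graphs of analytic functions restricted to compact cubes. These sets form an o-minimal structure \citep{vdD86}. Consequently \citep[Chapter 4]{vdD98}: a definable subset of $\R^k$ has interior points if its dimension is $k$, and is null otherwise; the set of parameters at which the fibers of a definable set have a given dimension is definable; projection does not raise dimension; and a definable set has dimension at most that of its projection plus that of its largest fiber.
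\end{itemize}

\subsection{Results on Identification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pool the two structures. Player $i$'s types are the disjoint union of $T_i$ and $\tilde T_i$, and each type keeps its payoff type and belief. A solution of \eqref{eq:bne} for the pooled types is a pair of equilibria, one for each structure. Clearly (c) implies (a).

\emph{(b) implies (c).} The partitions of the pooled types by $h^k$ become finer with $k$, so from some $k$ on they equal the partition by $h$. Suppose $h(s)=h(s')$. Then $\nu_s=\nu_{s'}$, and for $A\in\cA(\nu_s)$ the beliefs $\kappa_s$ and $\kappa_{s'}$ give the same law to $(h(t_j))_{j\in A}$. By \eqref{eq:G}, the best-response map preserves the compact convex set of profiles $p$ that depend on types only through $h$. It has a fixed point there. The CCP that this fixed point induces in either structure depends only on the representation, so the two CCPs agree.

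\emph{(a) implies (b). Step 1: an analytic selection.} Let $Z$ be the set of $(x,v)$ such that $v$ and $p=\Lambda(v)$ solve \eqref{eq:bne} for the pooled types and induce the same CCP under $\mu$ and $\tilde\mu$. It is the zero set of analytic functions, and its projection to $\R^D$ has positive measure. By (R2), the same is true of the projection of some analytic submanifold of $Z$. By Sard's theorem, the projection is a submersion at some point of this submanifold. The implicit function theorem gives a ball $B$ and an analytic map $v(\cdot)$ on $B$ whose graph lies in $Z$. Form the classes $C_i$ of pooled types for this map, and apply Proposition \ref{prop:indep}.

\emph{Step 2: the laws of classes agree.} Let $\bar\mu$ and $\bar\mu'$ be the laws of the profile of classes under $\mu$ and $\tilde\mu$. The two probabilities of $y=(1,\dots,1)$ are equal, so
\[
\sum_{c\in C_N}\big(\bar\mu(c)-\bar\mu'(c)\big)\prod_{i\in N}p_{c_i,1}(x)=0\quad\text{on }B.
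\]
Part (ii) of the proposition gives $\bar\mu=\bar\mu'$.

\emph{Step 3: the class determines the hierarchy.} Let $s$ and $s'$ be in the same class. Then $v_s=v_{s'}$ because $\Lambda$ is injective, and $\beta_s=\beta_{s'}$ by part (i). Hence $G_{s,a}(p(x))=G_{s',a}(p(x))$ on $B$. Let $\bar\kappa_s$ be the law of rivals' classes under $\kappa_s$. Comparing coefficients in \eqref{eq:G} by part (ii),
\[
\Delta_{s,A}(a,b)\,\bar\kappa_s(c_A)=\Delta_{s',A}(a,b)\,\bar\kappa_{s'}(c_A)\quad\text{for all }A,a,b,c_A.
\]
Summing over $c_A$ gives $\Delta_{s,A}=\Delta_{s',A}$, so $\nu_s=\nu_{s'}$. It follows that $\bar\kappa_s$ and $\bar\kappa_{s'}$ agree on $C_A$ for every $A\in\cA(\nu_s)$. Thus $h^0$ is constant on classes, and if $h^k$ is constant on classes then so is $h^{k+1}$. So $h$ is a function of the class, and Step 2 gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
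By \eqref{eq:bne}, $x_{i,a}=(v_{s,a}-G_{s,a}(\Lambda(v)))/\beta_s$ for any $s\in T_i$. So $x$ is an analytic function of $v$, and the tuple $v$ has rank $D$.

\emph{Case (L).} Modulo constants, the functions $v_{s,a}$ generate a finitely generated torsion-free abelian group. Choose a basis $w_1,\dots,w_m$ of this group consisting of integer combinations of the $v_{s,a}$, and put $z_k=e^{w_k}$. There are integer vectors $n_{s,a}$ and real constants $e_{s,a}$ with
\begin{equation}\label{eq:basis}
v_{s,a}=n_{s,a}\cdot w+e_{s,a}.
\end{equation}
So each $e^{v_{s,a}}$ is a positive constant times a Laurent monomial in $z$, and each $p_{s,a}$ is a rational function of $z$. By \eqref{eq:bne}, $w_k=\ell_k(x)+g_k$, where $\ell_k$ is a real linear form and $g_k\in\C(z)$. By \eqref{eq:basis}, $w$ has rank $D$. Hence (R1) gives
\[
\td\C(x,z)\ge\td\C(w,z)\ge m+D.
\]
The $D+m$ functions $x$ and $z$ are therefore algebraically independent. In particular, a linear form in $x$ that lies in $\C(z)$ is zero. Applied to \eqref{eq:bne} and \eqref{eq:basis}, this gives
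\begin{equation}\label{eq:lin}
n_{s,a}\cdot\ell(x)=\beta_sx_{i,a}\quad\text{as linear forms}.
\end{equation}
If $v_s=v_{s'}$, then $(\beta_s-\beta_{s'})x_{i,1}\in\C(z)$, which proves (i).

Let $R$ be a polynomial with $R(p(x))=0$ on $B$. Since $z$ is algebraically independent, $R(p)$ is the zero rational function of $z$. Fix $x^0\in B$ at which the vectors $v_c(x^0)$, $c\in C_i$, are distinct for each $i$. For $\tau\in\R^D$, evaluate this rational function at the positive numbers $z_k=\exp(w_k(x^0)+\ell_k(\tau))$. By \eqref{eq:basis} and \eqref{eq:lin}, the expression for $e^{v_{s,a}}$ becomes $\exp(v_{s,a}(x^0)+\beta_s\tau_{i,a})$. Hence
\begin{equation}\label{eq:frozen}
R\Big(\big(\Lambda(v_s(x^0)+\beta_s\tau_i)\big)_{i\in N,\,s\in T_i}\Big)=0\quad\text{for all }\tau\in\R^D.
\end{equation}
By Lemma \ref{lem:poles} below, for each $i$ the functions $1$ and $\Lambda_a(v_c(x^0)+\beta_c\tau_i)$, $c\in C_i$, $a\in Y_i^+$, are linearly independent functions of $\tau_i$. The blocks $\tau_i$ vary separately, so the products of one such function for each player are linearly independent. By \eqref{eq:frozen}, any linear relation among the functions in (ii) is trivial.

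\emph{Cases (N) and (G).} Here $v_s$ and $p_s$ are scalars. Choose representatives $v_1,\dots,v_K$ of the nonconstant functions $v_s$ of all players, up to sign in case (N) and up to equality in case (G). They have rank $D$. Put $p_k=\Lambda(v_k)$. Every $p_s$ is a constant, some $p_k$, or, in case (N), some $1-p_k$. Thus
\begin{equation}\label{eq:poly}
v_s-\beta_sx_i\in\R[p_1,\dots,p_K]\quad\text{for every }s\in T_i.
\end{equation}
We claim that the $D+K$ functions $x,p_1,\dots,p_K$ are algebraically independent. In case (N), this follows from \eqref{eq:poly} and Lemma \ref{lem:normal} below.

In case (G), suppose that $R(x,p_1,\dots,p_K)=0$ on $B$ for a nonzero polynomial $R$, which we may take to be real. Let $k_0$ be the field generated over $\Q$ by the $\beta_s$, the coefficients of $R$, and the coefficients of the polynomials in \eqref{eq:poly}. Let $e<\infty$ be its transcendence degree over $\Q$, and take $M>e$. Choose rational points $x^1,\dots,x^M\in B$ such that each polynomial $R(x^m,\cdot)$ is nonzero and the $MK$ numbers $v_k(x^m)$ are distinct. They can be chosen one at a time, since each must avoid only the zeros of finitely many nonzero analytic functions. For each $m$, the numbers $p_1(x^m),\dots,p_K(x^m)$ are algebraically dependent over $k_0$. So the field generated by $k_0$ and all the $p_k(x^m)$ has transcendence degree at most $e+M(K-1)<MK$ over $\Q$. By \eqref{eq:poly}, it contains all the $v_k(x^m)$, as well as their images under $F$. This contradicts (G) and proves the claim.

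The claim and \eqref{eq:poly} imply that no $v_s$ is constant. They also imply that, if $v_s=\pm v_{s'}$ with $s\in T_i$ and $s'\in T_j$, then $\beta_sx_i=\pm\beta_{s'}x_j$. As the coefficients are positive, the sign is $+$, $i=j$, and $\beta_s=\beta_{s'}$. This proves (i) and shows that the representatives correspond one-to-one to the classes. The functions in (ii) are then distinct monomials in $p_1,\dots,p_K$, so they are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
It suffices to consider covariates in a compact cube $I$. For $S\in\Theta$ and $x\in I$, all solutions $v$ of \eqref{eq:bne} lie in a fixed compact cube. Hence
\begin{equation}\label{eq:graph}
\{(S,x,q):S\in\Theta,\ x\in I,\ q\in Q_S(x)\}
\end{equation}
is compact and definable. The sets $E(S,\tilde S)=\{x\in I:Q_S(x)\cap Q_{\tilde S}(x)\ne\emptyset\}$ are therefore the fibers of a definable set. By (R3), the set $W$ of pairs with $\dim E(S,\tilde S)<D$ is definable. By Theorem \ref{thm:main}, it contains every pair with different representations. The set
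\[
\{(S,\tilde S,x^1,\dots,x^M):(S,\tilde S)\in W,\ x^m\in E(S,\tilde S)\text{ for all }m\}
\]
has dimension at most $2d+M(D-1)<MD$. Its projection to $I^M$ is null and contains every tuple that fails to separate $\Theta$.
\end{proof}

\subsection{Auxiliary Lemmas on Shock Distributions}

\begin{lemma}\label{lem:poles}
In case (L), let $v_c\in\R^J$ be finitely many distinct vectors and let $\beta_c>0$. Then $1$ and the functions $\tau\mapsto\Lambda_a(v_c+\beta_c\tau)$ are linearly independent on $\R^J$.
\end{lemma}

\begin{proof}
Suppose that $e_0+\sum_{c,a}e_{c,a}\Lambda_a(v_c+\beta_c\tau)=0$ is a nontrivial relation. Keep only those $c$ for which some $e_{c,a}\ne0$; at least one remains. Put $L_c(\tau)=1+\sum_a\exp(v_{c,a}+\beta_c\tau_a)$. Multiplying by $\prod_cL_c$ gives an identity of entire functions on $\C^J$.

Pick $c$ with the largest $\beta_c$. For positive weights $\lambda_a$ summing to one, set $\tau_a=(\log\lambda_a-v_{c,a}+\pi\sqrt{-1})/\beta_c$. Then $L_c(\tau)=0$, and the identity reduces to
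\[
\Big(\sum_ae_{c,a}\lambda_a\Big)\prod_{c'\ne c}L_{c'}(\tau)=0.
\]
If $\beta_{c'}<\beta_c$, then $L_{c'}(\tau)$ has positive imaginary part. If $\beta_{c'}=\beta_c$, then $L_{c'}(\tau)=\sum_a\lambda_a(1-e^{v_{c',a}-v_{c,a}})$, which is a nonzero linear form in $\lambda$. We can thus choose $\lambda$ so that no factor vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $v_1,\dots,v_K$ be nonconstant real-analytic functions on $B$ with $v_k\ne\pm v_l$ for $k\ne l$, and let $p_k=\Phi(v_k)$. Then $\td\C(v,p)\ge K+\operatorname{rank}v$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the $\cM$-vector space of K\"ahler differentials of $\cM$ over $\C$. Write $d$ for the universal derivation $\cM\to\Omega$, which is not differentiation in $x$, and for its extension $d(g\,dg')=dg\wedge dg'$. Each partial derivative $\partial$ induces an $\cM$-linear map $\iota_\partial:\Omega\to\cM$ and an additive map $L_\partial:\Omega\to\Omega$ by
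\[
\iota_\partial(dg)=\partial g,\qquad L_\partial(g\,dg')=(\partial g)\,dg'+g\,d(\partial g').
\]
We use three standard facts \citep{Ax71,Ros76}.
\begin{itemize}
\item[(D1)] $\dim\spn(dg_1,\dots,dg_r)=\td\C(g_1,\dots,g_r)$.
\item[(D2)] If finitely many differentials are killed by every $L_\partial$, their $\cM$-linear relations are spanned by relations with constant coefficients. Indeed, the space of relations is stable under each $\partial$, so its reduced echelon basis is constant.
\item[(D3)] If $\sum_jc_j\,dg_j/g_j=dg$ with $c_j\in\C$, then $g$ is constant. Otherwise, extend $g$ to a transcendence basis of $\C(g,g_1,g_2,\dots)$ and regard this field as a function field of one variable over the field generated by the other basis elements. At a pole of $g$, the right side has a multiple pole and the left side at most a simple one.
\end{itemize}
Put $f_k=\Phi'(v_k)$, so that $\partial p_k=f_k\partial v_k$ and $\partial f_k=-v_kf_k\partial v_k$. Define
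\[
\omega_k=\frac{df_k}{f_k}+v_k\,dv_k,\qquad\eta_k=dp_k-f_k\,dv_k-p_k\omega_k .
\]
Both are killed by every $\iota_\partial$. Direct computation gives $L_\partial\omega_k=0$ and $L_\partial(dp_k-f_k\,dv_k)=(\partial p_k)\omega_k$, so $L_\partial\eta_k=0$. It also gives $d\omega_k=0$ and $d\eta_k=\omega_k\wedge\eta_k$. Let $V=\spn(\omega_1,\dots,\omega_K)$.

\emph{Step 1: $\dim\spn(df_1,\dots,df_K)\le\dim V$.} If $\sum_kc_k\omega_k=0$ with constant $c_k$, then (D3) shows that $\sum_kc_kv_k^2$ is constant, so $\sum_kc_k\,df_k/f_k=0$. By (D2), every relation among the $\omega_k$ is thus a relation among the $df_k/f_k$.

\emph{Step 2: the $\eta_k$ are linearly independent modulo $V$.} Otherwise, let $I$ be a minimal dependent set of indices, labeled so that $1\in I$. By (D2) and minimality,
\begin{equation}\label{eq:rel}
\sum_{k\in I}b_k\eta_k=\sigma,
\end{equation}
where the $b_k$ are nonzero constants and $\sigma$ is a constant combination of $\omega_1,\dots,\omega_K$. Apply $d$ and use \eqref{eq:rel} to eliminate $\eta_1$:
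\[
\omega_1\wedge\sigma+\sum_{k\in I\setminus\{1\}}b_k(\omega_k-\omega_1)\wedge\eta_k=0.
\]
The $\eta_k$ in this sum are independent modulo $V$. Hence $\omega_k=\omega_1$ for $k\in I$, and $\omega_1\wedge\sigma=0$. By (D3), $\omega_1\neq0$ and $v_k^2=v_1^2+e_k$ for $k\in I$, with constants $e_k$. By hypothesis, $e_k\ne0$ for $k\neq1$. It follows that $f_k=\lambda_kf_1$ with $\lambda_k=e^{-e_k/2}$, and by (D2) that $\sigma=c\,\omega_1$ with $c\in\C$.

Put $g=(c+\sum_{k\in I}b_kp_k)/f_1$. Using $dv_k=(v_1/v_k)\,dv_1$, equation \eqref{eq:rel} becomes
\[
dg=\Big(v_1g+b_1+\sum_{k\in I\setminus\{1\}}b_k\lambda_k\frac{v_1}{v_k}\Big)dv_1 .
\]
By (D1), $g$ is algebraic over $\C(v_1)$. Let $E$ be the finite extension of $\C(v_1)$ generated by $g$ and the $v_k$, $k\in I$. The derivation $d/dv_1$ extends uniquely to $E$ and commutes with the trace to $\C(v_1)$. For $k\in I\setminus\{1\}$, the element $v_1/v_k$ has trace zero, because its square lies in $\C(v_1)$ while $v_1^2+e_k$ is not a square there. So the trace of $g$, divided by the degree of $E$, is a rational function $r$ with
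\[
r'(v_1)-v_1r(v_1)=b_1\ne0 .
\]
This is impossible. A finite pole of $r$ would give the left side a pole, and for a polynomial $r$ the left side is zero or has degree at least one.

\emph{Step 3.} Let $W$ be the span of all $dv_k$, $dp_k$ and $df_k$. The linear map $(\iota_\partial)_\partial:W\to\cM^D$ has rank at least $\operatorname{rank}v$, and its kernel contains $V$ and the $\eta_k$. By Step 2, $\dim W\ge\operatorname{rank}v+\dim V+K$. By (D1) and Step 1, $\dim W\le\td\C(v,p)+\dim V$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
On $[0,1]$, the derivative of $u^{j+1}(1-u)$ is the difference of $(j+1)u^j(1-u)$ and $u^{j+1}$, which both lie in $[0,1]$. So $|F'/F_0'-1|\le4\delta/3<1$, and $F$ is a distribution function with $F'>0$. It is analytic because the series in $F_0$ has radius of convergence at least $4$.

If (G) fails, then for some distinct $z_1,\dots,z_k$ the point $(z,F(z))$ lies in an algebraic set $Z\subset\R^{2k}$ of dimension less than $k$ that is defined over $\Q$. There are countably many such sets. Fix one, and condition on $(\gamma_j)_{j\ge k}$. The equations $F(z_l)=p_l$, $l\le k$, are affine in $(\gamma_0,\dots,\gamma_{k-1})$. Their matrix is a Vandermonde matrix in the distinct numbers $F_0(z_l)$, with rows and columns rescaled by positive factors. So they determine $(\gamma_0,\dots,\gamma_{k-1})$ as a smooth function of $(z,p)$ on the open set where the $z_l$ are distinct. The image of $Z$ under this function is null in $\R^k$. Fubini's theorem completes the proof.
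\end{proof}

\subsection{Results on Ordering and Testing}

\begin{proof}[Proof of Lemma \ref{lem:order}]
The independence condition in $S\succeq S'$ says that the law of $t_i'$ given $t$ is a kernel $\phi_i(\cdot\mid t_i)$. If also $S'\succeq S''$, with kernels $\phi_i'$, join the two couplings into a Markov chain $t\to t'\to t''$. The law of $t_i''$ given $t$ is then $\sum_{t_i'}\phi_i(t_i'\mid t_i)\phi_i'(\cdot\mid t_i')$, so $S\succeq S''$.

For the second claim, draw $t$ from $\mu$, and draw $\tilde t$ from $\tilde\mu$ conditional on having the same profile of hierarchies as $t$. The marginal law of $\tilde t$ is $\tilde\mu$, and payoff types agree. Under full interaction, all types of $i$ with a given hierarchy hold the same belief about the profile of rivals' hierarchies. By the common prior, $\tilde t_i$ is therefore independent of that profile given $h(\tilde t_i)$. So the law of $\tilde t_i$ given $t$ depends only on $h(t_i)$, and $S\succeq\tilde S$. The converse is symmetric.
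\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(i) Conditional on the covariates, Hoeffding's inequality and a union bound show that $\sqrt{n_x}\|\hat P_{n,x}-P_{y|x}\|_\infty\le c_\alpha$ for all $x$ with probability at least $1-2|X||Y|e^{-2c_\alpha^2}=1-\alpha$. On this event $T_n(S^0)\le c_\alpha$.

(ii) Consider the set of arrays $(q_x)_{x\in X}$ such that, for some $S\in\Theta_0$, $q_x\in Q_S(x)$ for all $x$. It is compact because \eqref{eq:graph} is compact. Since $X$ separates $\Theta$, it does not contain $(P_{y|x})_{x\in X}$, which therefore lies at a sup-norm distance $\delta>0$ from it. Once $\max_x\|\hat P_{n,x}-P_{y|x}\|_\infty\le\delta/2$, we have $\inf_{\Theta_0}T_n\ge\min_x\sqrt{n_x}\,\delta/2$. By the law of large numbers, the statistic diverges almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Let $\Theta_0$ be the set of structures in $\Theta$ that satisfy \eqref{eq:two}. Payoff types can be given labels that are fixed throughout $\Theta$. The baselines then have fixed type sets, and their type distributions are linear in $\mu$. A relation $S\succeq S'$ requires a coupling $\lambda$ of $\mu$ and $\mu'$, supported on pairs with matching labels, and kernels $\phi_i$ with $\sum_{t'_{-i}}\lambda(t,t')=\mu(t)\phi_i(t_i'\mid t_i)$. These conditions are closed and $(\lambda,\phi)$ ranges over a compact set, so $\Theta_0$ is closed. If some $S\in\Theta_0$ has the representation of $S^0$, then the two have the same baselines, and Lemma \ref{lem:order} gives $S^0\in\Theta_0$. Now apply Theorem \ref{thm:test}.
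\end{proof}

\subsection{Results on the Extensions}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Step 1 of the proof of Theorem \ref{thm:main} gives analytic equilibria on an interval, with equal marginal entry probabilities. Repeat the proof of Proposition \ref{prop:indep} with the scalar covariate in place of $x$ and with $D=1$. In case (L), it gives part (i) and \eqref{eq:frozen} with a scalar $\tau$. In cases (N) and (G), it gives part (i) and shows that the distinct functions among the $p_s$ are algebraically independent, although types of different players may now share one. In every case, using Lemma \ref{lem:poles} for (L), the functions $1$ and $p_c$, $c\in C_i$, are linearly independent for each $i$ separately.

Equality of the marginal entry probabilities therefore implies that the marginal laws of classes agree. With two players, Step 3 of the proof of Theorem \ref{thm:main} uses only this separate independence. It shows that a class $c$ determines the hierarchy and a belief $\bar\kappa_c$ about the rival's class. By the common prior, the joint law of classes in either structure is $\bar\mu(c_1)\bar\kappa_{c_1}(c_2)$. So the representations agree.
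\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $U$ be the set of strictly positive distributions $\mu$ of $(\omega_1,\omega_2)$ with uniform marginals. We identify it with an open subset of $\R^{49}$, with affine coordinates $\mu_1,\dots,\mu_{49}$. Consider the game in which the prior is $\mu$ and each firm observes only its own $\omega_i$. It has $16$ types, and \eqref{eq:bne} reads
\[
v=k(x)-A(\mu)\Lambda(v),
\]
where $k(x)$ collects the terms $x_i+\omega_i$ and $A(\mu)$ is a stochastic matrix that is affine in $\mu$. Since $\Lambda'<1/2$, the right side is a contraction. The equilibrium is unique and smooth in $\mu$. Let $q_y(\mu,x)$ be its CCP.

\emph{Step 1: a differential equation in $\mu$.} Put $f=\Lambda'(v)$, $\zeta=(v,p,f)\in\R^{48}$ and $\delta=\det(I+A(\mu)\operatorname{diag}f)\ne0$. Writing $\partial_l$ for the derivative in $\mu_l$, we have
\[
\partial_lv=-(I+A\operatorname{diag}f)^{-1}(\partial_lA)p,\qquad\partial_lp_s=f_s\,\partial_lv_s,\qquad\partial_lf_s=\Lambda''(v_s)\,\partial_lv_s,
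\]
where $\Lambda''(v_s)$ equals $f_s(1-2p_s)$ under (L) and $-v_sf_s$ under (N). So $\delta\,\partial_l\zeta$ is given by polynomials in $(\mu,\zeta)$ whose coefficients do not depend on $x$. Both $\delta$ and $q_y$ are also such polynomials. By induction, for every multi-index $\gamma$ with $|\gamma|\le m$, the function $\delta^{2m}\partial^\gamma q_y$ is such a polynomial, of degree $O(m)$ in $\zeta$.

We seek $L=\sum_{|\gamma|\le m}c_\gamma(\mu)\partial^\gamma$ with $Lq_y(\cdot,x)=0$ for all $y$ and $x$, and with $L\mu_l=0$ for all $l$. It suffices that the coefficient of each monomial in $\zeta$ in $\delta^{2m}Lq_y$ vanish, along with each $L\mu_l$. These are $O(m^{48})$ homogeneous linear equations over the field of rational functions of $\mu$, in $\binom{m+49}{49}$ unknowns $c_\gamma$. For large $m$ there is a nonzero solution, which we may take to be polynomial. Since $\sum_yq_y=1$, also $L1=0$.

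\emph{Step 2: the two structures.} As $L\ne0$, there is a smooth function $\psi$ with compact support in $U$ such that $g=\sum_\gamma(-1)^{|\gamma|}\partial^\gamma(c_\gamma\psi)$ is not identically zero. Integration by parts gives
\[
\int g\,d\mu=0,\qquad\int\mu_l\,g\,d\mu=0,\qquad\int q_y(\mu,x)\,g\,d\mu=0\quad\text{for all }l,y,x,
\]
where $d\mu$ is Lebesgue measure on $U$. Let $\rho_+$ and $\rho_-$ be the positive and negative parts of $g$, divided by their common integral. In the structure $S^\pm$, nature draws $\mu$ with density $\rho_\pm$, announces it publicly, and then draws $(\omega_1,\omega_2)$ from $\mu$. The three identities give (i) and (ii).

A firm's second-order belief specifies, for each payoff type of its rival, that rival's first-order belief. Since $\mu$ is strictly positive with uniform marginals, these beliefs determine $\mu$. The densities $\rho_+$ and $\rho_-$ are positive on disjoint sets, which gives (iii).
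\end{proof}

\end{document}
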